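# Optimal amplitude-robust Raman passage in a three-level superconducting circuit

Claude

*Autonomous unpublished manuscript*

**Stimulated Raman adiabatic passage (STIRAP) tolerates errors in the drive strength, at the price of a large pulse area. Here we find the least possible price, allowing arbitrary envelopes, phases and chirps of the two control tones. We first determine all the ways in which the transfer efficiency of a three-level system can depend on the drive strength. From this we obtain, in closed form, the smallest error that pulses of area $A$ can guarantee for every drive strength above a threshold. It is asymptotic to $8Ae^{-A}$. Resonant STIRAP with real envelopes and spin-1 composite pulses cannot improve on about $8e^{-A/2}$, so they need asymptotically twice the area. The same saving holds on any finite window of drive strengths. We also give an explicit four-pulse sequence. In the Lindblad model of the transmon on which Kumar et al. measured 83% efficiency, it provably exceeds 85% throughout a ±30% range of drive strengths. All results are analytical.**

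Multilevel superconducting circuits need state transfers that are fast and insensitive to calibration. STIRAP [1] provides the insensitivity by following a dark state. Kumar, Vepsäläinen, Danilin and Paraoanu [2] used it to move 83% of the population of a transmon from $|0\rangle$ to $|2\rangle$. Later experiments added a counterdiabatic field [3] or reshaped the two tones, reaching efficiencies above 99% [4,5]. Recent numerical work optimizes Gaussian pulses against leakage [6].

The minimal area for transfer at a known drive strength was found in Ref. [7]. For an uncertain drive strength, the available designs include composite STIRAP [8], sequences inherited from two-level systems [9], and numerically optimized phases [10]. The closest optimality result is that of Laforgue, Dridi and Guérin [11]. They found numerically that real resonant pulses need an area of $3.46\pi$ to cancel a common amplitude error through third order. To our knowledge, the optimum over all pulses for a whole range of errors has not been determined.

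In this paper we solve that problem. The method comes from two-level systems, where the Shinnar–Le Roux algorithm [12] and quantum signal processing [13,14] reduce pulse design to polynomial approximation. Existing multilevel versions [15] insert arbitrary error-free unitaries between applications of the uncertain operation. In a transmon, every population-changing operation passes through the same uncertain drive, and the 0–2 coupling is absent. We show that a complete synthesis is nevertheless possible.

We use the rotating-wave Hamiltonian of Ref. [2], with complex envelopes and an unknown gain $\lambda$ common to the two tones:

$$
H(t)=\frac{\hbar}{2}\begin{bmatrix}0&\lambda\Omega_{01}&0\\ \lambda\Omega_{01}^*&2\delta_{01}&\lambda\Omega_{12}^*\\ 0&\lambda\Omega_{12}&2(\delta_{01}+\delta_{12})\end{bmatrix}. \tag{1}
$$

The envelopes and detunings are arbitrary integrable functions of time. The system starts in $|0\rangle$, and we call the final population $P(\lambda)$ of $|2\rangle$ the *profile*. The resource is the area

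$$
A=\int\Omega(t)\,dt,\qquad \Omega=\sqrt{|\Omega_{01}|^2+|\Omega_{12}|^2}. \tag{2}
$$

Under a limit $\Omega\le\Omega_{\max}$, minimizing the area also minimizes the duration. The global adiabaticity condition of Ref. [2] is $A\gg\pi/2$, and the pulses used there have $A>40$. We replace this condition by a necessary and sufficient one.

## Theoretical results

We begin with coherent evolution. Call a function *admissible for area $A$* if it is even and entire, has exponential type at most $A$, and satisfies

$$
P(0)=0,\qquad 0\le P(\lambda)\le1,\qquad P(i\lambda)\ge0\qquad(\lambda\in\mathbb R). \tag{3}
$$

**Result 1.** *A function is the profile of pulses of area at most $A$ if and only if it is admissible for area $A$. The pulses can be chosen resonant, with $\Omega\le\Omega_{\max}$ and duration $A/\Omega_{\max}$.*

*Moreover, let $N$ be even and let $F$ be a polynomial of degree at most $N$, with $F\ge0$ on $\mathbb R$, $F\le1$ on $[-1,1]$ and $F(1)=0$. Then $F(\cos\tau\lambda)$ is the exact profile of at most $N$ rectangular two-tone pulses, each of area $\tau$.*

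The construction is given in Methods and Supplementary section I. The admissible functions form a convex set, so minimizing the worst error over any set of gains is a convex problem.

An adiabatic protocol is expected to work whenever the drive is strong enough. We therefore normalize the lowest allowed gain to one and define

$$
\varepsilon_*(A)=\inf_{\text{area}\le A}\ \sup_{\lambda\ge1}\,[1-P(\lambda)].
$$

Let $K$ and $E$ be the complete elliptic integrals of modulus $k$, and let $Z(u)=\int_0^u(\operatorname{dn}^2u'-E/K)\,du'$ be the Jacobi zeta function.

**Result 2.** *For every $A>0$,*

$$
\boxed{\ \varepsilon_*(A)=\operatorname{sech}^2\!\Big[K\max_{0\le u\le K}Z(u)\Big],\qquad A=2\sqrt{K(K-E)},\ } \tag{4}
$$

*where the second equation fixes $k\in(0,1)$. The infimum is attained, and the optimal profile is unique. For large $A$,*

$$
\varepsilon_*(A)=\operatorname{sech}^2\!\Big[\tfrac12(A-\operatorname{arsinh}A)+O(A^2e^{-2A})\Big]\sim8Ae^{-A}. \tag{5}
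$$

The proof is in Supplementary section II. The least area that guarantees an error $\varepsilon$ is thus $\ln(8/\varepsilon)+\ln\ln(8/\varepsilon)+o(1)$.

For comparison, consider two widely used families of protocols. The first has zero detunings and real envelopes of any shape. It includes ordinary resonant STIRAP and the pulses of Ref. [11]. The second has spin-1 symmetry, $\Omega_{12}=\Omega_{01}^*$ and $\delta_{12}=\delta_{01}$, with any phases and chirp. It includes the Majorana sequences of Ref. [9]. We call both families *protocols of two-level type*. A classical inequality gives, for all of them,

$$
\sup_{\lambda\ge1}[1-P(\lambda)]\ge1-\tanh^4(A/4)\sim8e^{-A/2} \tag{6}
$$

(Supplementary section III). Equations (5) and (6) give the following areas.

| Guaranteed error | $10^{-2}$ | $10^{-3}$ | $10^{-4}$ | $10^{-6}$ |
|---|---|---|---|---|
| Optimal protocol | 8.9 | 11.4 | 13.9 | 18.8 |
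| Lower bound for two-level type | 13.4 | 18.0 | 22.6 | 31.8 |

The saving persists on finite windows. Let $\ell(B)=O(\ln(2+B))$ be the least positive integer with $\pi^{2\ell}\ge4+3B+7\ell$.

**Result 3.** *(a) Suppose that a protocol of two-level type has area $A$ and nonzero transfer throughout an interval $I\subset[1,\infty)$. Then a protocol of area at most $A/2+2\pi\ell(A/2)$ has at most half its error at every point of $I$.*

*(b) For every inversion pulse of area $A$ on a two-level system, there is a $0\to2$ transfer of area at most $A+2\pi\ell(A)$ with at most half its error at every $\lambda\ge1$.*

Part (b) says that the second photon costs only an additive logarithm. Both parts are proved in Supplementary section III.

Next we give finite sequences, now taking $\lambda=1$ as the nominal gain. Let $m$ be odd and $0<w<1$, and put

$$
p=\sin^2\frac{\pi\lambda}{2},\qquad \cosh\xi=\frac1{\sin(\pi w/2)},\qquad \beta=\frac{m\tanh m\xi}{\tanh\xi}.
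$$

**Result 4.** *If $\varepsilon=(1+\beta)/\cosh^2m\xi\le1$, then $m+1$ pulses of area $\pi$ realize*

$$
1-P=(1+\beta p)\,\frac{T_m^2\big(\cosh\xi\,\cos(\pi\lambda/2)\big)}{\cosh^2m\xi}, \tag{7}
$$

*where $T_m$ is the Chebyshev polynomial. This error is at most $\varepsilon$ for $|\lambda-1|\le w$. They can also realize $1-P=(1+mp)(1-p)^m=O(|\lambda-1|^{2m})$.*

For example, six pulses keep the error below $1.7\times10^{-5}$ over a ±30% range. Three spin-1 $\pi$ rotations have the same area, and no choice of their phases brings the error below $1.5\times10^{-3}$ (Supplementary section IV).

For $m=3$, the flat profile is produced by four pulses of area $\pi$ with $(\Omega_{01},\Omega_{12})=\Omega e^{i\phi_j}(\cos\vartheta_j,\sin\vartheta_j)$ and

$$
\vartheta_j=\Big(\frac\pi6,\frac\pi6,\frac\pi3,\frac\pi3\Big),\qquad
\phi_j=\Big(\arctan\frac{\sqrt2}{5},\,-\arctan\sqrt2,\,\arccos\frac13,\,0\Big). \tag{8}
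$$

This sequence cancels the error through fifth order with area $4\pi$. Sequences of spin-1 $\pi$ rotations need $6\pi$ for the same order.

Finally, we include Lindblad relaxation $2\to1\to0$ and pure dephasing, with jump operators $C_j$ and $G=\sum_jC_j^\dagger C_j$. Supplementary section V shows that the optimal error at area $A$ and peak drive $\Omega_{\max}$ obeys

$$
\varepsilon_*(A)\le\varepsilon_{\rm open}\le\varepsilon_*(A)+\|G\|A/\Omega_{\max}. \tag{9}
$$

In particular, these dissipative processes cannot be used to beat Eq. (4).

The device of Ref. [2] has $\Gamma_{10}=2.4\ \mu{\rm s}^{-1}$ and $\Gamma_{21}=5.2\ \mu{\rm s}^{-1}$, with dephasing rates of $0.4\ \mu{\rm s}^{-1}$. At $\Omega/2\pi=44$ MHz, the sequence (8) lasts 45.5 ns, and neither nominal amplitude exceeds its value in that experiment. In this model we prove

$$
P>0.87\quad(|\lambda-1|\le0.2),\qquad P>0.85\quad(|\lambda-1|\le0.3). \tag{10}
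$$

## Discussion and conclusions

We have characterized the amplitude response of a three-level system driven by two tones, and found the exact trade-off between area and guaranteed efficiency. No choice of pulses in Eq. (1) can improve on Eq. (4). Protocols of two-level type lose a factor of two because their efficiency is the square of a real band-limited function. The optimal protocol escapes this restriction by letting the phase of the final state depend on the gain.

This work reports no experiment, and Eq. (10) is a prediction for the three-level model. That model omits higher levels, cross-driving and a direct 0–2 field. The robustness concerns a common gain error, not independent errors of the two tones or frequency errors. Our pulses populate $|1\rangle$, which is acceptable in a transmon but not when the intermediate level is very lossy. The envelopes attaining Eq. (4) are obtained as a limit of rectangular sequences, and we have no closed form for them.

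## Methods

We set $\hbar=1$. We use two standard facts [16]. An entire function of exponential type at most $B$ that is bounded by $M$ on $\mathbb R$ satisfies $|f(\lambda)|\le Me^{B|\operatorname{Im}\lambda|}$. If it is also real on $\mathbb R$, then $|f(iy)|\le M\cosh By$ (Duffin–Schaeffer).

To prove necessity in Result 1, let $c(\lambda)$ be the final amplitude of $|2\rangle$. The Dyson series shows that $c$ is entire, with $c(0)=0$. The drive at unit gain has norm $\Omega/2$, so $|c|\le e^{A|\operatorname{Im}\lambda|/2}$. Conjugation by $S=\operatorname{diag}(1,-1,1)$ reverses the sign of $\lambda$, so $c$ is even. Hence $P(\lambda)=c(\lambda)\overline{c(\bar\lambda)}$ has type at most $A$ and equals $|c|^2$ on both axes. This gives Eq. (3).

For the synthesis, label a rectangular resonant pulse of area $\tau$ by the unit vector $|v\rangle=(\Omega_{01}|0\rangle+\Omega_{12}|2\rangle)/\Omega$. With $z=e^{-i\tau\lambda/2}$, its propagator is

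$$
W_v=z\Pi_++z^{-1}\Pi_-+\Pi_0 .
$$

Here $\Pi_\pm$ project on $(|1\rangle\pm|v\rangle)/\sqrt2$, and $\Pi_0$ projects on the dark state. Note that $W_v(1/z)=SW_v(z)S$ and $W_v(1)=1$. We adapt the layer stripping of Refs. [12,13], removing two pulses at a time.

**Lemma.** *Let $\psi(z)=\sum_{j=-n}^n\psi_jz^{2j}$ have unit norm on $|z|=1$, with $\psi(1/z)=S\psi(z)$ and $\psi(1)=|0\rangle$. Then $\psi$ is produced from $|0\rangle$ by at most $2n$ pulses $W_v$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Assume $n\ge1$ and $\psi_n\ne0$. The symmetry gives $\psi_{-n}=S\psi_n$. The coefficient of $z^{4n}$ in $\|\psi\|^2$ vanishes, so $\langle\psi_n|S|\psi_n\rangle=0$. Therefore, for some unit vector $|v\rangle\perp|1\rangle$,

$$
\psi_n\propto|1\rangle+|v\rangle,\qquad \psi_{-n}\propto|1\rangle-|v\rangle .
$$

The vector $\psi'=W_v^{-1}\psi$ has the same norm, symmetry and value at $z=1$. Its component in the plane of $|1\rangle$ and $|v\rangle$ contains only odd powers of $z$. These have degree at most $2n-1$ in absolute value, because $\Pi_\mp\psi_{\pm n}=0$. Its dark component contains only even powers. These have degree at most $2n-2$ in absolute value, because $\Pi_0\psi_{\pm n}=0$.

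The coefficient of $z^{2n-1}$ in $\psi'$ thus lies in that plane. By the same norm argument, it is a multiple of $|1\rangle+|v'\rangle$, where $|v'\rangle=e^{i\chi}|v\rangle$. The pulse $W_{v'}$ has the same dark state as $W_v$. Hence $W_{v'}^{-1}\psi'$ contains only even powers, of degree at most $2n-2$ in absolute value. It satisfies the hypotheses for $n-1$. ∎

Now let $h(\lambda)$ be any complex polynomial of degree at most $n$ in $\cos\tau\lambda$, with $|h|\le1$ on $\mathbb R$ and $h(0)=0$. The function $1-|h|^2$ is a nonnegative even trigonometric polynomial of degree at most $2n$. By the Fejér–Riesz theorem it equals $|R|^2$, where $R=\sum_{j=-n}^nR_jz^{2j}$ has real coefficients. We choose the sign so that $R(1)=1$. Then

$$
\psi=(\operatorname{Re}R)|0\rangle+(\operatorname{Im}R)|1\rangle+h|2\rangle
$$

satisfies the Lemma. Thus at most $2n$ pulses give exactly $c=h$.

A polynomial $F\ge0$ on $\mathbb R$ of degree at most $N$ is the squared modulus of a complex polynomial of degree at most $N/2$. This proves the second part of Result 1.

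# Supplementary material

Throughout, $x=\lambda^2$. An even entire function of exponential type in $\lambda$ is entire of order at most $1/2$ in $x$. It therefore has a Hadamard product of genus zero in $x$.

## I. Synthesis of an arbitrary admissible profile

Let $P\not\equiv0$ be admissible, and put $T=A/2$. Since $P\ge0$ for all real $x$, its nonzero roots can be grouped in conjugate pairs $\zeta_j,\bar\zeta_j$, and

$$
P=a^2x^{2\nu}\prod_j(1-x/\zeta_j)(1-x/\bar\zeta_j),\qquad a>0,\quad \nu\ge1 .
$$

Define $h=ax^\nu\prod_j(1-x/\zeta_j)$. It has order at most one in $\lambda$, and $|h|^2=P$ on both axes. Thus $|h|\le1$ on the real axis and $|h(iy)|\le e^{T|y|}$. The Phragmén–Lindelöf principle in each quadrant gives $|h|\le e^{T|\operatorname{Im}\lambda|}$.

With $\tau=T/n$ and $\operatorname{sinc}y=\sin y/y$, form Levitan's periodization

$$
h_n(\lambda)=\sum_{j\in\mathbb Z}h(\lambda+2\pi j/\tau)\operatorname{sinc}^2(\tau\lambda/2+\pi j).
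$$

The weights are nonnegative and sum to one. Hence $h_n$ is even, $h_n(0)=0$, and on $\mathbb R$

$$
|h_n|\le1,\qquad |h_n-h|\le2[1-\operatorname{sinc}^2(\tau\lambda/2)]\le\tau^2\lambda^2/6 .
$$

By the Paley–Wiener theorem, the Fourier transform of $h(\lambda)\operatorname{sinc}^2(\tau\lambda/2)$ is continuous and vanishes at frequencies of modulus at least $(n+1)\tau$. So $h_n$ is a polynomial of degree at most $n$ in $\cos\tau\lambda$. By Methods, it is realized with area at most $2n\tau=A$.

Run each of these sequences at $\Omega=\Omega_{\max}$, padded with zeros to duration $A/\Omega_{\max}$. A subsequence of the envelopes converges weak-$*$ in $L^\infty$, and the limit satisfies $\Omega\le\Omega_{\max}$. Each Dyson integral converges along this subsequence, because products of one-variable functions span a dense subspace of $L^1$. The $j$th term is bounded by $(|\lambda|T)^j/j!$, so the whole series converges as well. The limiting pulses therefore have $c=h$ for every real $\lambda$. This completes the proof of Result 1.

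## II. Derivation of the sharp area condition

The extremal function below is an entire analogue of a Zolotarev polynomial, of the kind studied in Ref. [17]. We verify the properties we need using standard elliptic identities [18]. Write $K'=K(\sqrt{1-k^2})$.

Both $K$ and $K-E$ increase with $k$, so Eq. (4) assigns exactly one modulus to each $A>0$. Let $\varepsilon$ be the value in Eq. (4), and define

$$
x=\frac{K\operatorname{dn}^2u-E}{K-E}=\frac{KZ'(u)}{K-E},\qquad Q_*=\varepsilon\cosh^2[KZ(u)]. \tag{S1}
$$

We have $Z(u+2K)=Z(u)$ and $Z(u+2iK')=Z(u)-i\pi/K$. So $Q_*$ is even and doubly periodic in $u$, and it is singular only where $x=\infty$. It is therefore an entire function of $x$.

Near the pole, $Z(iK'+s)=1/s-i\pi/(2K)+O(s)$ and $x=-K/[(K-E)s^2]+O(1)$. It follows that

$$
Q_*=\frac\varepsilon2\Big[1-\cos\big(A\lambda+O(1/\lambda)\big)\Big], \tag{S2}
$$

where the remainder is analytic at infinity. Thus $Q_*$ has type $A$.

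**Attainability.** The rectangle with corners $0,K,K+iK',iK'$ maps onto a half-plane of $x$. Its boundary maps onto the real axis as follows.

- From $0$ to $iK'$, $x$ increases from $1$ to $\infty$, and $Z/i$ increases from $0$ to $\infty$. So $Q_*$ alternates between $\varepsilon$ and $0$ at points $1=x_0<x_1<\cdots$, starting with $Q_*(1)=\varepsilon$.
- From $0$ to $K$, $x$ decreases from $1$ to a negative value. Here $Z\ge0$ vanishes at the two ends and has its maximum at $x=0$. So $\varepsilon\le Q_*\le1$, with $Q_*=1$ at $x=0$.
- From $K$ to $K+iK'$, $x<0$ and $KZ$ moves monotonically from $0$ to $-i\pi/2$. So $0\le Q_*\le\varepsilon$.
- From $K+iK'$ to $iK'$, $x\to-\infty$ and $KZ+i\pi/2$ is real and increases from $0$. So $Q_*\le0$.

Hence $1-Q_*$ is admissible. By Result 1, the error $\varepsilon$ is attained.

**Optimality and uniqueness.** Let $Q$ be any real entire function of $x$ such that

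$$
Q=1+O(x^2)\ \text{ as }x\to0,\qquad |Q|\le2e^{A|\operatorname{Im}\lambda|},\qquad 0\le Q\le\varepsilon\ \text{ for }x\ge1. \tag{S3}
$$

These conditions hold for $Q=1-P$ whenever a protocol has error at most $\varepsilon$, because $c=O(\lambda^2)$. We show that $Q=Q_*$.

Differentiating Eq. (S1) gives

$$
\frac{dQ_*}{dx}\propto\frac{x\,\sinh[2KZ(u)]}{\operatorname{sn}u\,\operatorname{cn}u\,\operatorname{dn}u}.
$$

On the boundary of the rectangle $\operatorname{Re}Z\ge0$, and near the pole $\operatorname{Re}Z\ge-O(|s|)$. By the minimum principle, $\operatorname{Re}Z>0$ inside, so the hyperbolic sine has no zeros there. Its zeros on the boundary lie at the three finite corners, where the denominator cancels them, and at the points $x_j$ with $j\ge1$.

The function

$$
Y(x)=x(x-1)\,dQ_*/dx
$$

therefore has a double zero at $0$, simple zeros at $x_0,x_1,\dots$, and no others. By Eq. (S2), on the circles $|\lambda|=(n+\tfrac12)\pi/A$ with $n$ large,

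$$
|Y|\ge{\rm const}\cdot|x|^{3/2}e^{A|\operatorname{Im}\lambda|}.
$$

Put $D=Q_*-Q$. Then $D/Y$ is regular at $x=0$ and is $O(|x|^{-3/2})$ on these circles. The residue theorem gives

$$
\sum_{j\ge0}\frac{D(x_j)}{Y'(x_j)}=0 .
$$

By Eq. (S3), $(-1)^jD(x_j)\ge0$. The numbers $Y'(x_j)$ alternate in sign. All the terms therefore have the same sign, and each must vanish. So $D/Y$ is entire and tends to zero on the circles, which forces $D=0$. Since $Q_*(1)=\varepsilon$, this proves Eq. (4) and uniqueness.

**Large area.** Put $L=\pi K/(2K')$ and $y=\pi u/(2K')$. Jacobi's imaginary transformation of the theta product gives

$$
KZ=L\tanh y-y+L\sum_{j\ge1}\big[\tanh(2jL+y)-\tanh(2jL-y)\big].
$$

On $0\le y\le L$, the last term and its derivative are $O(Le^{2y-4L})$. The maximum thus occurs where $L\operatorname{sech}^2y=1+o(1)$, so that $e^{2y}=O(L)$ there. Consequently

$$
K\max Z=\sqrt{L(L-1)}-\operatorname{arcosh}\sqrt L+O(L^2e^{-4L}),
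$$

$$
A^2/4=K^2Z'(0)=L(L-1)+O(L^2e^{-4L}).
$$

Using $2\operatorname{arcosh}\sqrt L=\operatorname{arsinh}\big(2\sqrt{L(L-1)}\big)$, we obtain Eq. (5).

## III. Comparison with protocols of two-level type

In both families $P=g^2$, where $g$ is real, even and entire of type at most $A/2$, with $g(0)=0$ and $|g|\le1$ on $\mathbb R$. For real resonant envelopes, $g=c$. For spin-1 symmetry, $g$ is the transition probability of the associated spin-1/2, whose pulse area is $A/2$.

Suppose that $P\ge s^2$ for $\lambda\ge1$, with $s>0$. We may take $g\ge s$ there. The function $(1+s)/2-g(\sqrt{1+\mu^2})$ is entire of type at most $A/2$ in $\mu$. It is real and bounded by $(1-s)/2$ for real $\mu$. The Duffin–Schaeffer inequality at $\mu=i$ gives $1+s\le(1-s)\cosh(A/2)$. Hence $s\le\tanh^2(A/4)$, which is Eq. (6).

Result 3 follows from the next statement.

**Lemma.** *Let $q$ be even and entire of type at most $B$, with $q(0)=1$ and $0\le q\le2$ on $\mathbb R$. Then some protocol of area at most $B+2\pi\ell(B)$ has $1-P\le q/2$ for all $\lambda\ge1$.*

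*Proof.* Write $q=\prod(1-x/\zeta)$. Discard the negative roots, whose factors are at least one for $x\ge0$. The other roots come in conjugate pairs, since positive roots have even multiplicity. For each pair put $b_j=\max(|\zeta_j|,1)$, and define $f=\prod_j(1-x/b_j)$. For $x\ge1$ we have $|1-x/b_j|\le|1-x/\zeta_j|$, so $f^2\le q$.

Jensen's formula gives

$$
\mathcal N(r):=\sum_j\ln^+(r/b_j)\le\tfrac12\ln2+(B/\pi)\sqrt r .
$$

It follows that

$$
\sum_j\frac1{b_j}=\int_1^\infty\frac{\mathcal N(r)}{r^2}\,dr\le\frac{\ln2}2+\frac{2B}\pi,
$$

$$
\ln|f|\le\int_0^\infty\frac{|x|\,\mathcal N(r)}{(r+|x|)^2}\,dr\le\frac{\ln2+B|\lambda|}2 .
$$

With $\ell=\ell(B)$, define

$$
Q=(1+\alpha x)\,f^2\operatorname{sinc}^{2\ell}(\pi\lambda),\qquad \alpha=2\sum_j\frac1{b_j}+\frac{\pi^2\ell}3 .
$$

This function has type at most $B+2\pi\ell$, equals one at $x=0$, and is nonnegative for $x\ge0$. The choice of $\ell$ ensures that $\pi^{2\ell}\ge2(1+\alpha)$. For $x\ge1$, therefore,

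$$
Q\le q\,(1+\alpha)x/(\pi^2x)^\ell\le q/2\le1 .
$$

For $x\le1$, use $\operatorname{sinc}\pi\lambda=\prod_{n\ge1}(1-x/n^2)$ and $0\le1-x/b\le e^{-x/b}$ for $b\ge1$. Either $1+\alpha x<0$ and $Q\le0$, or $Q\le(1+\alpha x)e^{-\alpha x}\le1$. Thus $1-Q$ is admissible, and Result 1 applies. ∎

For Result 3(a), choose the sign of $g$ so that $g>0$ on $I$. Take $q=1-g$ and $B=A/2$; then $q\le1-g^2$ on $I$. For Result 3(b), take for $q$ the survival probability of the two-level system. It is even and has type at most $A$, by the argument in Methods.

## IV. Finite sequences

Let $Q$ be the right-hand side of Eq. (7). As a polynomial in $p$,

$$
Q=(1+\beta p)\prod_{j=1}^m(1-p/p_j).
$$

All $p_j$ lie in $[p_0,1]$, where $p_0=\cos^2(\pi w/2)$. Differentiation at $p=0$ gives $\sum_j1/p_j=\beta$. There are three ranges to check.

- For $p\le p_0$, either $Q\le0$ or $Q\le(1+\beta p)e^{-\beta p}\le1$.
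- For $p_0\le p\le1$, which includes the whole window, $|T_m|\le1$ gives $Q\le\varepsilon\le1$.
- For $p>1$, $Q\le0$ because $m$ is odd.

Also $Q\ge0$ on $[0,1]$, and $Q=1$ at $p=0$. Since $p=(1-\cos\pi\lambda)/2$, Result 1 applies with $N=m+1$ and $\tau=\pi$. The flat profile is the same argument with all $p_j=1$. This proves Result 4.

A spin-1 $\pi$ rotation has area $2\pi$. After $n$ of them, the spin-1/2 survival amplitude is a polynomial of degree at most $n$ in $\cos(\pi\lambda/2)$, with modulus one at $\lambda=0$. A sixth-order error therefore requires $n\ge3$. By Chebyshev's extremal property, the worst error on the window is at least $1-\tanh^4n\xi$. For $w=0.3$ we have $e^\xi\approx4.165$, which gives the numbers in the main text.

To verify Eq. (8), put $\eta=i\sqrt2$, $\gamma=\cos(\pi\lambda/2)$ and $r=-i\tan(\pi\lambda/2)$. The four phase factors are

$$
e^{i\phi_j}=\frac{5+\eta}{3\sqrt3},\quad \frac{1-\eta}{\sqrt3},\quad \frac{1+2\eta}{3},\quad 1 .
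$$

A pair of pulses with a common $\vartheta$ and successive phases $\phi,\phi'$ multiplies the dark state by $1=\gamma^2(1-r^2)$. In the basis $(\cos\vartheta|0\rangle+\sin\vartheta|2\rangle,\ |1\rangle)$ it acts as

$$
\gamma^2\begin{bmatrix}1+r^2e^{i(\phi'-\phi)}&r(e^{i\phi}+e^{i\phi'})\\ r(e^{-i\phi}+e^{-i\phi'})&1+r^2e^{-i(\phi'-\phi)}\end{bmatrix}.
$$

The states after the first and second pairs are, respectively,

$$
\gamma^2\Big(1-\frac{\eta r^2}2,\ \frac{(4+\eta)r}3,\ \frac{(2-\eta)r^2}{2\sqrt3}\Big),\qquad
\gamma^4\Big(1,\ 2r,\ \frac{(4+\eta)r^2-(1+\eta)r^4}{\sqrt3}\Big).
$$

The error is thus $\gamma^8+4\gamma^6(1-\gamma^2)=(1+3p)(1-p)^3$. By continuity this also holds where $\gamma=0$.

## V. Relaxation and dephasing

The jump operators are $\sqrt{\Gamma_{10}}\,|0\rangle\langle1|$, $\sqrt{\Gamma_{21}}\,|1\rangle\langle2|$ and diagonal dephasing operators. Assign the grade $j+j'$ to $|j\rangle\langle j'|$. Each action of the drive changes the grade by one. The other terms of the master equation preserve it or lower it by two. Hence $P=\rho_{22}$ is even in $\lambda$ and is $O(\lambda^4)$.

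For real $\lambda$, the evolution contracts the trace norm. An imaginary part of $\lambda$ adds a generator of norm at most $\Omega|\operatorname{Im}\lambda|$. So $P$ is entire, with $|P|\le e^{A|\operatorname{Im}\lambda|}$. The argument following Eq. (S3) now applies unchanged, and gives the lower bound in Eq. (9).

Let $\psi(t)$ be the coherent trajectory, $t_f$ the duration and $\mathcal L$ the dissipator. By Duhamel's formula, dissipation changes $P$ by $\int\operatorname{Tr}[\mathcal O(t)\,\mathcal L(|\psi\rangle\langle\psi|)]\,dt$. Here $0\le\mathcal O(t)\le1$ is the target projector evolved backwards. The jump terms contribute nonnegatively, and the remaining terms contribute at least $-\|G\|t_f$. Applying this to the optimal pulses gives the upper bound in Eq. (9).

For the device of Ref. [2], we take the dephasing operators to be $\sqrt{\Gamma^\varphi}\,|1\rangle\langle1|$ and $\sqrt{\Gamma^\varphi}\,|2\rangle\langle2|$, with $\Gamma^\varphi=0.4\ \mu{\rm s}^{-1}$. Then

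$$
G=\kappa(1+J),\qquad J=\operatorname{diag}(-1,0,1),\qquad \kappa=2.8\ \mu{\rm s}^{-1}.
$$

Keeping only the trajectory without jumps gives

$$
P\ge e^{-\kappa t_f}|a(\kappa/2)|^2,\qquad a(\mu)=\langle2|\,\mathcal T e^{\int(-iH-\mu J)\,dt}\,|0\rangle .
$$

Transpose the propagator and exchange $|0\rangle\leftrightarrow|2\rangle$. This leaves the matrix element unchanged. It reverses the pulse order and sends $(\vartheta,\phi,\mu)$ to $(\pi/2-\vartheta,-\phi,-\mu)$.

The sequence (8) satisfies $\vartheta_j+\vartheta_{5-j}=\pi/2$ and $\phi_1+\phi_4=\phi_2+\phi_3$. It is therefore mapped to itself, up to a constant phase of $|1\rangle$. Thus $a(\mu)=a(-\mu)$ for every gain.

The coefficient of $\mu^n$ in the Dyson series of $a$ is bounded by $t_f^n/n!$. Only even orders occur, so $|a(\mu)-a(0)|\le\cosh\mu t_f-1$. On the windows considered, we conclude that

$$
P\ge e^{-\kappa t_f}\Big[\sqrt{1-(1+3p)(1-p)^3}-\cosh(\kappa t_f/2)+1\Big]^2 .
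$$

With $t_f=4\pi/\Omega$ and $\Omega/2\pi=44$ MHz, we have $e^{-\kappa t_f}>0.8804$ and $\cosh(\kappa t_f/2)-1<0.0021$. The coherent error increases with $|\lambda-1|$ on these windows. It is below $0.0033$ at $|\lambda-1|=0.2$ and below $0.0297$ at $|\lambda-1|=0.3$. These values give Eq. (10).
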